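\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Szemer\'{e}di-type theorem]{A short proof of a Szemer\'{e}di-type theorem for subsets of the unit cube}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05D10; Secondary 11B30, 42B20}

\keywords{Euclidean Ramsey theory, arithmetic progression, density theorem, van der Corput lemma}

\begin{abstract}
Durcik and Kova\v{c} showed that the $\ell^p$-lengths of gaps of $n$-term arithmetic progressions in a set $A\subseteq[0,1]^d$ of measure at least $\delta$ fill an interval whose length is bounded from below explicitly in terms of $\delta$, provided that $p\neq 1,2,\ldots,n-1$ and $d\geq 2^{n+3}(n+p)$. We give a short proof of their theorem, with no singular integrals and no decomposition into scales. The distribution of the numbers $\|y\|_{\ell^p}^p$, as $y$ ranges over the gaps, has large mass by Szemer\'{e}di's theorem and a H\"{o}lder continuous density by van der Corput's lemma. This density is therefore positive on an interval. The argument also removes one exponential from the bound and applies in every dimension $d>2^{n-1}$.
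\end{abstract}

\maketitle

\section{Introduction}
Given an integer $n\geq 3$ and a density $0<\delta\leq 1/2$, write $N(n,\delta)$ for the least positive integer $N$ such that a nontrivial $n$-term arithmetic progression can be found in every subset of $\{0,1,\ldots,N-1\}$ of cardinality at least $\delta N$. This number is finite by the theorems of Roth \cite{Roth} and Szemer\'{e}di \cite{Szem}, and Gowers \cite{Gow} proved that
\begin{equation}\label{eq:gowers}
N(n,\delta)\leq\exp(\exp(\delta^{-C(n)}))
\end{equation}
for all such $n$ and $\delta$. Better estimates are available \cite{GT,KM,LSS}, and a recent preprint \cite{OAI} announces a quasipolynomial one for every $n$, but \eqref{eq:gowers} will be enough for us.

We are concerned with a Euclidean counterpart of these results. For $A\subseteq[0,1]^d$ and $p\in[1,\infty)$ put
\[ \textup{$\ell^p$-gaps}_n(A) := \big\{ \|y\|_{\ell^p} \,:\, x,\,x+y,\,\ldots,\,x+(n-1)y\in A \text{ for some } x \big\}. \]
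Must this set contain an interval of a length determined by $n$, $p$, $d$, and the measure of $A$? A construction of Bourgain \cite{Bou} shows that the answer is negative for $p=2$, and its modification by Durcik, Kova\v{c}, and Rimani\'{c} \cite{DKR} rules out all of the exponents $p=1,2,\ldots,n-1$. The first positive answer, for $n=3$ and large $d$, follows from the work of Cook, Magyar, and Pramanik \cite{CMP}. Progressions of arbitrary length were handled by Durcik and Kova\v{c}, whose main result reads as follows.

\begin{theorem}[{\cite[Theorem~2]{DK}}]\label{thm:DK}
Let $n\geq 3$, $p\in[1,\infty)\setminus\{1,2,\ldots,n-1\}$, and $d\geq 2^{n+3}(n+p)$. There is a constant $C=C(n,p,d)$ such that, whenever $0<\delta\leq 1/2$ and $A\subseteq[0,1]^d$ has Lebesgue measure at least $\delta$, one can find an interval in $\textup{$\ell^p$-gaps}_n(A)$ of length at least
\[ \begin{cases} \big(\exp(\exp(\delta^{-C}))\big)^{-1} & \text{if } n\in\{3,4\}, \\ \big(\exp(\exp(\exp(\delta^{-C})))\big)^{-1} & \text{if } n\geq 5. \end{cases} \]
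\end{theorem}

The purpose of this note is to give a short proof of Theorem~\ref{thm:DK}. The proof yields the following stronger statement at no extra cost.

\begin{theorem}\label{thm:main}
Let $n\geq 3$, $p\in[1,\infty)\setminus\{1,2,\ldots,n-1\}$, and $d>2^{n-1}$. There is a constant $C=C(n,p,d)$ such that, whenever $0<\delta\leq 1/2$ and $A\subseteq[0,1]^d$ has Lebesgue measure at least $\delta$, one can find an interval in $\textup{$\ell^p$-gaps}_n(A)$ of length at least
\[ N\big(n,2^{-d-2}\delta\big)^{-C}. \]
\end{theorem}

Theorem~\ref{thm:DK} is an immediate consequence. Indeed, $2^{n+3}(n+p)>2^{n-1}$, while \eqref{eq:gowers} and $2^{-d-2}\delta\geq\delta^{d+3}$ give
\[ N\big(n,2^{-d-2}\delta\big)^{C} \leq \exp\big(C\exp(\delta^{-(d+3)C(n)})\big) \leq \exp(\exp(\delta^{-C'})) \]
for some $C'=C'(n,p,d)$. Two exponentials thus suffice for every $n$. For $n=3,4$ a single one suffices, by the bound $N(4,\delta)\leq\exp(\delta^{-C})$ of Green and Tao \cite{GT}. In fact, the length in Theorem~\ref{thm:main} is optimal up to polynomial changes in $\delta$ and $N$; see Remark~\ref{rem:sharp}.

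The proof in \cite{DK}, which is the only one we know of, splits the count of progressions with a prescribed gap length into a structured part, an error part, and a uniform part. The error part is the hardest of the three. It is summed over many dyadic scales and controlled by a cancellation estimate for relatives of the multilinear Hilbert transform, in the spirit of \cite{DKT}. Pigeonholing among these scales is responsible for the additional exponential.

Our observation is that the error part is not needed. The count is a H\"{o}lder continuous function of the gap length, with bounds uniform in $A$, and Szemer\'{e}di's theorem says that its \emph{average} is large. Hence it is large at some point, and positive near that point. To carry this out we estimate the Fourier transform of a single measure on the real line. Surface measures, mollifications, and Gowers norms then become unnecessary as well. Apart from Szemer\'{e}di's theorem we only use basic Fourier analysis and van der Corput's second derivative test.

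The individual ingredients have a history. Finding an interval in a set of distances by showing that a measure on it has a continuous density is an idea of Mattila and Sj\"{o}lin \cite{MS}, developed further in \cite{IMT,GIT}. The lower bound on the average comes from the argument of Varnavides \cite{Var}, used for the same purpose in \cite[Lemma~8]{DK}. Our oscillatory estimate is a streamlined form of those in \cite[Section~4]{CMP} and \cite[Section~6]{DK}, from which we take the idea of exploiting the product structure of $e^{\mathbbm{i}u\|y\|_{\ell^p}^p}$ to gain decay from each coordinate. Removing functions one at a time by the Cauchy--Schwarz inequality is a standard device; see \cite{Gow} and, for oscillatory integrals, \cite{CLTT}.

The multiscale method does give information that ours does not. The interval produced in \cite{DK} is of the form $(2^{-j},2^{-j+1}]$, although this is not part of the statement of Theorem~\ref{thm:DK}, whereas ours may be short compared with its distance from the origin. We also make no claim about the separate result on cubes \cite[Theorem~3]{DK} or the question about all large gap lengths \cite[Problem~4]{DK}.

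After fixing notation in Section~\ref{sec:notation}, we introduce the measure in Section~\ref{sec:measure} and deduce Theorem~\ref{thm:main} from two propositions about it. They are proved in Sections~\ref{sec:structured} and~\ref{sec:uniform}.

\section{Notation}
\label{sec:notation}
From now on $n$, $p$, and $d$ are fixed as in Theorem~\ref{thm:main}. The relation $X\lesssim Y$, or $Y\gtrsim X$, means that $X\leq CY$ with a constant $C$ depending only on these three numbers. We use $|E|$ for Lebesgue measure, $\#S$ for cardinality, $\mathbbm{1}_E$ for an indicator function, and $\mathbbm{i}$ for the imaginary unit. As usual, $\|y\|_{\ell^p}^p=|y_1|^p+\cdots+|y_d|^p$. The Fourier transforms of an integrable function $g$ on $\mathbb{R}^d$ and of a finite Borel measure $\nu$ on $\mathbb{R}$ are
\[ \widehat{g}(\xi) := \int_{\mathbb{R}^d} g(y) e^{-\mathbbm{i}y\cdot\xi} \,\textup{d}y, \qquad \widehat{\nu}(u) := \int_{\mathbb{R}} e^{-\mathbbm{i}ut} \,\textup{d}\nu(t). \]

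\section{A measure that detects progressions}
\label{sec:measure}
A set of measure at least $\delta$ has a compact subset of measure at least $\delta/2$. It is therefore enough to prove the conclusion of Theorem~\ref{thm:main} for a \emph{compact} set $A\subseteq[0,1]^d$ with $|A|\geq\delta/2$. Fix such a set and denote
\[ \beta := 2^{-d-2}\delta, \qquad N := N(n,\beta), \qquad Q := \Big[\frac{1}{2N},1\Big]^d. \]
Progressions in $A$ with gap $y$ are counted by
\[ f(y) := \int_{\mathbb{R}^d} \prod_{i=0}^{n-1} \mathbbm{1}_A(x+iy) \,\textup{d}x \in [0,1]. \]
Define a Borel measure $\nu$ on $\mathbb{R}$ by
\[ \nu(E) := \int_Q f(y) \,\mathbbm{1}_E\big(\|y\|_{\ell^p}^p\big) \,\textup{d}y. \]
It is supported in $[0,d]$ and $\nu(\mathbb{R})\leq1$. We need two facts about it.

\begin{proposition}\label{prop:structured}
The total mass of $\nu$ is at least $N^{-d-3}$.
\end{proposition}

\begin{proposition}\label{prop:uniform}
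With $\gamma:=d/2^{n-1}$, for every $u\in\mathbb{R}$ we have
\[ |\widehat{\nu}(u)| \lesssim N^{p\gamma} (1+|u|)^{-\gamma}. \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha:=2^{-n}$. Since $d\geq 2^{n-1}+1$, we have $\gamma>1+\alpha$. By Proposition~\ref{prop:uniform} the function $\widehat{\nu}$ is integrable, so $\nu$ has the continuous density
\[ F(t) = \frac{1}{2\pi} \int_{\mathbb{R}} \widehat{\nu}(u) e^{\mathbbm{i}ut} \,\textup{d}u. \]
The same proposition and the inequality $|e^{\mathbbm{i}a}-e^{\mathbbm{i}b}|\leq 2|a-b|^\alpha$, valid for real $a$ and $b$, give
\begin{equation}\label{eq:holder}
|F(t)-F(t')| \leq \frac{|t-t'|^\alpha}{\pi} \int_{\mathbb{R}} |u|^\alpha |\widehat{\nu}(u)| \,\textup{d}u \lesssim N^{p\gamma} |t-t'|^\alpha.
\end{equation}
By Proposition~\ref{prop:structured} there is a point $t_0\in[0,d]$ with $F(t_0)\geq N^{-d-3}/d$. It follows from \eqref{eq:holder} that $F>0$ on an interval $J$ centered at $t_0$ with
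\[ |J| \gtrsim N^{-(p\gamma+d+3)/\alpha}. \]

Now consider the set
\[ H := \big\{ \|y\|_{\ell^p}^p \,:\, y\in Q \text{ and } x,x+y,\ldots,x+(n-1)y\in A \text{ for some } x \big\} \subseteq (0,d]. \]
It is compact, being a continuous image of a closed subset of $A\times Q$. If $y\in Q$ and $f(y)>0$, then $\|y\|_{\ell^p}^p\in H$, so $\nu(\mathbb{R}\setminus H)=0$. The continuous density $F$ must then vanish on the open set $\mathbb{R}\setminus H$, which shows that $J\subseteq H$.

The map $t\mapsto t^{1/p}$ sends $H$ into $\textup{$\ell^p$-gaps}_n(A)$ and its derivative is at least $1/(pd)$ on $(0,d]$. Thus, $\textup{$\ell^p$-gaps}_n(A)$ contains an interval of length at least $|J|/(pd)$. As $N\geq2$, this is at least $N^{-C}$ for a suitable $C=C(n,p,d)$.
\end{proof}

\section{The structured part: proof of Proposition~\ref{prop:structured}}
\label{sec:structured}
Following Varnavides \cite{Var}, we apply Szemer\'{e}di's theorem along progressions of length $N$ and average.

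\begin{proof}[Proof of Proposition~\ref{prop:structured}]
Fix $z\in T:=[1/(2N),1/N]^d$. For $x\in[-1,1]^d$ let
\[ S_x := \big\{ k\in\{0,1,\ldots,N-1\} : x+kz\in A \big\}, \]
and let $E$ be the set of those $x\in[-1,1]^d$ for which $\#S_x\geq\beta N$. Each of the translates $A-kz$, $0\leq k<N$, lies in $[-1,1]^d$, so
\[ \frac{\delta N}{2} \leq N|A| = \int_{[-1,1]^d} \#S_x \,\textup{d}x \leq N|E| + 2^d\beta N = N|E| + \frac{\delta N}{4}. \]
Hence $|E|\geq\delta/4$. By the definition of $N$, for each $x\in E$ there are integers $0\leq k<N$ and $1\leq l<N$ such that $x+kz+ilz\in A$ for $i=0,1,\ldots,n-1$. For given $k$ and $l$, the points $x$ with this property form a set of measure $f(lz)$. Consequently,
\[ \frac{\delta}{4} \leq N \sum_{l=1}^{N-1} f(lz). \]
Integrate this inequality over $z\in T$ and substitute $y=lz$. Since $lT\subseteq Q$ for $1\leq l<N$, we obtain
\[ \beta N^{-d} = \frac{\delta}{4}|T| \leq N \sum_{l=1}^{N-1} l^{-d} \int_Q f(y) \,\textup{d}y \leq N^2 \nu(\mathbb{R}). \]
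Finally, $\beta N>1$, because a one-element set contains no nontrivial progression. Therefore $\nu(\mathbb{R})\geq N^{-d-3}$.
\end{proof}

\begin{remark}\label{rem:sharp}
A variant of the construction in \cite[Remark~9]{DK} shows that the numbers $N(n,\cdot)$ cannot be avoided in Theorem~\ref{thm:main}. Take $0<\delta\leq4^{-d}$ and put $\eta:=2\delta^{1/d}$ and $M:=N(n,\eta)-1$. Some set $S\subseteq\{0,1,\ldots,M-1\}$ with $\#S\geq\eta M$ has no nontrivial $n$-term progression. Let
\[ B := \bigcup_{k\in S} \Big[\frac{k}{M},\frac{k+1/2}{M}\Big), \]
so that $B^d\subseteq[0,1]^d$ has measure at least $\delta$. Write the terms of an $n$-term progression in $B$ as $(k_i+\theta_i)/M$, with $k_i\in S$ and $0\leq\theta_i<1/2$. The second differences of $(k_i)$ are integers and equal those of $(-\theta_i)$, which lie in $(-1,1)$. They must vanish, so $(k_i)$ is a progression in $S$ and hence constant. The gap is thus smaller than $1/(2M)\leq 1/(M+1)$ in absolute value. Applying this to each coordinate we get
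\[ \textup{$\ell^p$-gaps}_n(B^d) \subseteq \big[0,\ d\,N(n,2\delta^{1/d})^{-1}\big]. \]
\end{remark}

\section{The uniform part: proof of Proposition~\ref{prop:uniform}}
\label{sec:uniform}
Recall van der Corput's second derivative test \cite[Chapter~VIII, \S1.2, Proposition~2]{Stein}: if $\psi$ is a smooth real function on a compact interval $I$ and $|\psi''|\geq\mu>0$ on $I$, then
\begin{equation}\label{eq:vdc}
\Big| \int_I e^{\mathbbm{i}\psi(s)} \,\textup{d}s \Big| \leq 8\mu^{-1/2}.
\end{equation}
It extends to progressions by a short induction.

\begin{lemma}\label{lemma:vdc}
Let $k\geq2$ and let $A_0,\ldots,A_{k-1}\subseteq[0,1]^d$ be compact sets. For $j=1,\ldots,d$ let $\phi_j$ be a smooth real function on a compact interval $I_j\subseteq[0,1]$, satisfying $|\phi_j^{(k)}|\geq\mu_j>0$ on $I_j$. Write $R:=I_1\times\cdots\times I_d$ and $\phi(y):=\phi_1(y_1)+\cdots+\phi_d(y_d)$. Then
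\[ \Lambda := \int_{\mathbb{R}^d} \int_R \Big( \prod_{i=0}^{k-1} \mathbbm{1}_{A_i}(x+iy) \Big) e^{\mathbbm{i}\phi(y)} \,\textup{d}y \,\textup{d}x \]
satisfies
\[ |\Lambda| \leq 8^d (\mu_1\cdots\mu_d)^{-1/2^{k-1}}. \]
\end{lemma}

\begin{proof}
Suppose first that $k=2$ and let $g:=\mathbbm{1}_R\, e^{\mathbbm{i}\phi}$. The operator $v\mapsto\int_{\mathbb{R}^d} v(\cdot+y)g(y)\,\textup{d}y$ is a Fourier multiplier with symbol $\widehat{g}(-\xi)$. By the Cauchy--Schwarz inequality, Plancherel's theorem, and \eqref{eq:vdc},
\[ |\Lambda| \leq |A_0|^{1/2}|A_1|^{1/2} \sup_{\xi\in\mathbb{R}^d} |\widehat{g}(\xi)|
\leq \sup_{\xi\in\mathbb{R}^d} \prod_{j=1}^{d} \Big| \int_{I_j} e^{\mathbbm{i}(\phi_j(s)-\xi_j s)} \,\textup{d}s \Big|
\leq 8^d (\mu_1\cdots\mu_d)^{-1/2}. \]

Now let $k\geq3$ and assume that the lemma holds for $k-1$. The Cauchy--Schwarz inequality in $x$ and $|A_0|\leq1$ give
\[ |\Lambda|^2 \leq \int_{\mathbb{R}^d} \bigg| \int_R \Big( \prod_{i=1}^{k-1} \mathbbm{1}_{A_i}(x+iy) \Big) e^{\mathbbm{i}\phi(y)} \,\textup{d}y \bigg|^2 \,\textup{d}x. \]
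Expand the square, calling the two inner variables $y+h$ and $y$, and then replace $x$ by $x-y$. The right hand side becomes $\int_{[-1,1]^d}\Lambda_h\,\textup{d}h$, where
\[ \Lambda_h := \int_{\mathbb{R}^d} \int_{R\cap(R-h)} \Big( \prod_{i=1}^{k-1} \mathbbm{1}_{A_i\cap(A_i-ih)}\big(x+(i-1)y\big) \Big) e^{\mathbbm{i}(\phi(y+h)-\phi(y))} \,\textup{d}y \,\textup{d}x. \]
If $R\cap(R-h)$ is empty, then $\Lambda_h=0$. Otherwise $\Lambda_h$ has the same form as $\Lambda$, with $k-1$ sets and with the phases $\phi_j(s+h_j)-\phi_j(s)$ on the intervals $I_j\cap(I_j-h_j)$. By the mean value theorem,
\[ \big| \phi_j^{(k-1)}(s+h_j) - \phi_j^{(k-1)}(s) \big| \geq \mu_j |h_j| \]
on these intervals. The induction hypothesis applies whenever all $h_j$ are nonzero, and yields
\[ |\Lambda|^2 \leq 8^d \prod_{j=1}^{d} \int_{-1}^{1} (\mu_j|h_j|)^{-1/2^{k-2}} \,\textup{d}h_j \leq 32^d (\mu_1\cdots\mu_d)^{-1/2^{k-2}}. \]
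Here we used $1/2^{k-2}\leq1/2$ and $\int_{-1}^{1}|s|^{-1/2}\,\textup{d}s=4$. Taking square roots closes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
For $|u|\leq1$ it is enough to note that $|\widehat{\nu}(u)|\leq\nu(\mathbb{R})\leq1$. Let $|u|>1$. By the definition of $\nu$,
\[ \widehat{\nu}(u) = \int_{\mathbb{R}^d} \int_Q \Big( \prod_{i=0}^{n-1} \mathbbm{1}_{A}(x+iy) \Big) e^{-\mathbbm{i}u(y_1^p+\cdots+y_d^p)} \,\textup{d}y \,\textup{d}x. \]
This is the integral from Lemma~\ref{lemma:vdc} with $k=n$, $A_i=A$, $I_j=[1/(2N),1]$, and $\phi_j(s)=-us^p$. Our assumption on $p$ says exactly that
\[ c := |p(p-1)\cdots(p-n+1)| \]
is nonzero. For $s\in I_j$ we have
\[ |\phi_j^{(n)}(s)| = c|u|s^{p-n} \geq c|u|s^{p} \geq c|u|(2N)^{-p}, \]
so the lemma gives
\[ |\widehat{\nu}(u)| \leq 8^d \big(c|u|(2N)^{-p}\big)^{-d/2^{n-1}} \lesssim N^{p\gamma}(1+|u|)^{-\gamma}. \qedhere \]
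\end{proof}

\end{document}
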